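\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Polynomial bounds in log MMP]{Polynomial bounds for the number of models in log minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

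\begin{abstract}
We count the models in the log MMP with ample scaling for $\Q$-factorial dlt pairs with pseudo-effective log canonical divisor. Their number grows at most polynomially as the ample divisor approaches the boundary of the nef cone, and polynomial growth does occur. The bound is independent of the coefficients of the boundary divisor. For log smooth pairs it depends only on the dimension and on degrees. We also give a polynomial bound for log MMP without scaling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\mathbb{C}$.

Let $(X,\Delta)$ be a $\Q$-factorial dlt pair, projective over $Z$, with $K_X+\Delta$ pseudo-effective over $Z$, and let $A$ be a relatively ample $\R$-divisor. Hashizume \cite[Theorem 1.1]{has-finite} found an integer $l$ such that a $(K_X+\Delta)$-MMP with scaling of $A$ ends with a good minimal model whenever it contains a log abundant pair after $l$ or more steps. This $l$ is a number of weak lc models. It comes from \cite[Theorem E]{bchm}, and it depends on $X$, $\Delta$, and $A$ in an unspecified way.

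Good minimal models are now known to exist (\cite{oai-abund}, \cite{oai-mm}, \cite{logabund}). Hence every lc pair is log abundant, and what remains to be understood is the integer $l$. Building on Han--Qi--Zhuang \cite{hqz}, Hashizume \cite{has-full} bounded the length of all log MMP starting from a fixed projective klt pair of general type or with big boundary. Hu--Huang \cite[Corollary 1.2, Theorem 1.3]{huhuang} bounded the length of log MMP with scaling for a fixed lc pair and a fixed compact set of ample classes. These theorems do not give the growth of the bound when the compact set is enlarged. For explicit bounds in low dimensions, see Han--Liu--Zhuang \cite{hlz}.

We show that the growth is at most polynomial in every dimension, uniformly in the boundary divisor. We work in the following setting, which contains that of \cite[Theorem 1.1]{has-finite}.

\begin{setup}\label{setup}
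Let $\pi\colon X\to Z$ be a projective morphism of normal quasi-projective varieties such that $X$ is $\Q$-factorial and $(X,0)$ is klt. Fix a $\pi$-ample $\R$-divisor $H$ and a reduced divisor $\Sigma$ on $X$. Put
$$n=\dim X,\qquad \rho=\rho(X/Z),\qquad N=(2n+2)\rho^{2}.$$
Let $\mathcal{L}$ be the polytope of $\R$-divisors $0\le\Delta\le\Sigma$ such that $(X,\Delta)$ is lc. Let $\mathcal{E}\subset\mathcal{L}$ be the compact subset on which $K_X+\Delta$ is pseudo-effective over $Z$.
\end{setup}

Below, a model $Y$ is always counted together with the birational map $X\dashrightarrow Y$.

\begin{thm}[see Theorem \ref{thm-scaling}]\label{intro-scaling}
In Setup \ref{setup}, there is a constant $C$ with the following property for every $d\ge1$. Consider all $(K_X+\Delta)$-MMP over $Z$ with scaling of $A$, where
\begin{itemize}
\item $\Delta$ runs over $\mathcal{E}$, and
\item $A$ runs over the $\R$-divisors such that $\mu A-H$ and $dH-\mu A$ are $\pi$-nef for some $\mu>0$.
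\end{itemize}
Then at most $Cd^{N}$ models occur in all of these log MMP together. In particular, each of them has fewer than $Cd^{N}$ steps and ends with a good minimal model.
\end{thm}

Every $\pi$-ample $A$ satisfies the second condition for some $d$. The coefficients of $\Delta$ are arbitrary real numbers, and no positive lower bound on log discrepancies is assumed. A power of $d$ cannot be avoided: Example \ref{exam} gives a log smooth plt threefold on which the number of models is at least a positive multiple of $d^{2}$.

For log smooth pairs, the constant depends only on numerical data. This may be compared with the bound of Martinelli--Schreieder--Tasin \cite{mst} for the number of minimal models of general type.

\begin{thm}[see Section \ref{sec-family}]\label{intro-family}
In Setup \ref{setup}, suppose that $Z$ is a point, $(X,\Sigma)$ is log smooth, and $H$ is very ample with $(H^{n})\le e$ and $(\Sigma\cdot H^{n-1})\le e$. Then $N$ and the constants $C$ in Theorems \ref{intro-scaling} and \ref{intro-count} are bounded in terms of $n$ and $e$.
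\end{thm}

Both results rest on the following theorem, in which there is no scaling. Its proof uses neither the abundance theorem nor the termination theorems in \cite{has-full} and \cite{huhuang}.

\begin{thm}[see Theorem \ref{thm-count}]\label{intro-count}
In Setup \ref{setup}, there is a constant $C$ with the following property for every $\epsilon\in(0,1]$. At most $C\epsilon^{-N}$ birational contractions from $X$ to $\Q$-factorial varieties projective over $Z$ are $(K_X+\Delta+\epsilon H)$-non-positive for some $\Delta\in\mathcal{E}$. In particular, for $\Delta\in\mathcal{E}$, every $(K_X+\Delta+\epsilon H)$-MMP over $Z$ has fewer than $C\epsilon^{-N}$ steps.
\end{thm}

Theorem \ref{intro-count} gives a short new proof of the general type case of \cite[Theorem 1.1]{has-full} (Corollary \ref{cor-big}). With special termination, it follows that an arbitrary log MMP of a $\Q$-factorial dlt pair contains only finitely many log big pairs (Corollary \ref{cor-logbig}).

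We do not prove the same statement with ``log abundant'' in place of ``log big'', which is now equivalent to the termination of flips. We also do not decide whether the length in Theorem \ref{intro-scaling} is bounded independently of $d$ for a fixed klt pair, and we do not claim that the exponent $N$ is optimal.

Let us outline the proofs. For a model $Y$ and a prime divisor $P$ over $X$, the change of vanishing orders along $P$ is a linear form $g_{Y,P}$ on $N^{1}(X/Z)$. To each model we attach an open cone in $N^{1}(X/Z)$. The main observation is that the cones of any two distinct models $Y$ and $Y'$, adjacent or not, are separated by a hyperplane $\{g_{Y,P}=g_{Y',P}\}$ for some $P$ of bounded log discrepancy on one of the two models. Pseudo-effectivity bounds the size of these two forms, and local volumes bound their denominators. Thus the models lie in distinct regions of an arrangement of polynomially many hyperplanes. The local volume estimate is that of \cite{hqz}, in the relative form of \cite[Lemma 5.1]{huhuang}. The idea of controlling models by finitely many linear forms on $N^{1}(X)$ appears in \cite{has-full}, where the forms come from extremal rays. To deduce Theorem \ref{intro-scaling}, we move the scaling number away from zero without changing the model. For this we use an induction on polytopes in the manner of Shokurov and \cite[Section 7]{bchm}.

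Section \ref{sec-pre} introduces the forms $g_{Y,P}$ and states the theorems that we quote. Section \ref{sec-count} contains the proofs of Theorems \ref{intro-count} and \ref{intro-scaling}, the corollaries, and the example. Section \ref{sec-family} treats bounded families.

\section{Preliminaries}\label{sec-pre}

We follow the terminology of \cite{km} and \cite{bchm}. Unless stated otherwise, nefness, ampleness, bigness, pseudo-effectivity, and $\R$-linear equivalence are taken over $Z$. We write $a_{X,\Delta}(P)$ for the \emph{log} discrepancy of a prime divisor $P$ over $X$, and we put $a_X(P)=a_{X,0}(P)$.

We use the negativity lemma \cite[Lemma 3.39]{km} in the following form. Let $h$ be a projective birational morphism of normal varieties, and let $F$ be an $\R$-Cartier divisor such that $-F$ is $h$-nef and $h_*F\ge0$. Then $F\ge0$, and every fiber of $h$ meeting $\Supp F$ is contained in $\Supp F$.

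\subsection{Models and linear forms}

Let $X$ be a normal $\Q$-factorial variety which is projective over $Z$.

\begin{defn}
A \emph{model} of $X$ is a birational contraction $X\dashrightarrow Y$ over $Z$ to a normal $\Q$-factorial variety which is projective over $Z$. We identify two models $Y$ and $Y'$ if the induced map $Y\dashrightarrow Y'$ is an isomorphism. For an $\R$-divisor $D$ on $X$, let $D_Y$ be its birational transform. For a prime divisor $P$ over $X$, put
$$g_{Y,P}(D)=\ord_P(D)-\ord_P(D_Y).$$
We say that $Y$ is \emph{$D$-non-positive} if $g_{Y,P}(D)\ge0$ for all $P$. If in addition $D_Y$ is nef, then $Y$ is a \emph{nef model} of $D$.
\end{defn}

The function $g_{Y,P}$ is linear, and it vanishes if $P$ is a divisor on $Y$. If $D\ge0$, then $g_{Y,P}(D)\le\ord_P(D)$, with equality when $D_Y=0$. We also have
\begin{equation}\label{eq-discr}
a_{Y,\Delta_Y}(P)=a_{X,\Delta}(P)+g_{Y,P}(K_X+\Delta).
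\end{equation}

\begin{lem}\label{lem-g}
Let $Y$ and $Y'$ be models of $X$, and let $D$ be an $\R$-divisor on $X$.
\begin{enumerate}[(1)]
\item If $D$ is nef, then $g_{Y,P}(D)\le0$ for all $P$. Hence $g_{Y,P}$ is a linear form on $N^{1}(X/Z)$, and $D\mapsto D_Y$ induces a linear map $N^{1}(X/Z)\to N^{1}(Y/Z)$.
\item If $D_Y$ is nef and $g_{Y,P}(D)\ge0$ for all prime divisors $P$ on $X$, then $Y$ is a nef model of $D$.
\item If $Y$ is a nef model of $D$, then $g_{Y',P}(D)\le g_{Y,P}(D)$ for all $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$, $q$, and $q'$ be the morphisms from a common resolution to $X$, $Y$, and $Y'$. Apply the negativity lemma to $q$ and $q^{*}D_Y-p^{*}D$ for (1), to $p$ and $p^{*}D-q^{*}D_Y$ for (2), and to $q'$ and $q'^{*}D_{Y'}-q^{*}D_Y$ for (3).
\end{proof}

\begin{rem}\label{rem-res}
Let $p\colon W\to X$ be a projective resolution. A model $Y$ of $X$ is also a model of $W$, and $g_{Y,P}(p^{*}D)=g_{Y,P}(D)$. Let $E\ge0$ be $p$-exceptional. By Lemma \ref{lem-g} (2), $Y$ is a nef model of $D$ if and only if it is a nef model of $p^{*}D+E$.

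In Setup \ref{setup}, suppose that $p$ is a log resolution of $(X,\Sigma)$. For $\Delta\in\mathcal{L}$, we denote by $\Delta_W$ the sum of $p^{-1}_*\Delta$ and the reduced exceptional divisor. Then $K_W+\Delta_W-p^{*}(K_X+\Delta)$ is effective and $p$-exceptional.
\end{rem}

\begin{rem}\label{rem-mmp}
The varieties $X_i$ in a $(K_X+\Delta)$-MMP are $(K_X+\Delta)$-non-positive models. They are pairwise distinct, since each step raises some log discrepancy and lowers none. If the log MMP is with scaling of an ample $A$, then each $X_i$ is a nef model of $K_X+\Delta+tA$ for some $t>0$. Indeed, for $i\ge1$ we take the scaling number of the step $X_{i-1}\dashrightarrow X_i$, and for $i=0$ we take $t\gg0$.
\end{rem}

\subsection{Known results}

\begin{thm}[\cite{landi}]\label{thm-mld}
For every $n$ there is a number $m_n$ with the following property. If $y$ is a closed point of an $n$-dimensional klt variety $Y$, then some prime divisor $P$ over $Y$ with center $y$ satisfies $a_Y(P)\le m_n$.
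\end{thm}

By taking index one covers, this also follows from the theorem of OpenAI stated in \cite[Theorem 4.1]{haconwang}, applied to trivial groups.

For a closed point $y$ of a klt variety $Y$, let $r(y,Y)$ be the order of the fundamental group of the smooth locus of the analytic germ $(Y,y)$. If an integral Weil divisor on this germ is $\Q$-Cartier, then its index one cover shows that its Cartier index divides $r(y,Y)$. For a prime divisor $P$ with center $y$, put
$$\vol(P)=\lim_{t\to\infty}\frac{n!}{t^{n}}\,\dim\bigl(\OO_{Y,y}/\{f\mid\ord_P(f)>t\}\bigr).$$

\begin{thm}[{\cite[Corollary 1.4]{xz}, \cite{lx}}]\label{thm-xz}
If $a_Y(P)^{n}\vol(P)\ge v>0$ for all prime divisors $P$ over $Y$ with center $y$, then $r(y,Y)\le n^{n}/v$.
\end{thm}

The next theorem is not used in the proof of Theorem \ref{intro-count}.

\begin{thm}[{\cite{oai-abund}, \cite{oai-mm}, \cite{logabund}, \cite[Theorem 4.1]{birkar}}]\label{thm-gmm}
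Let $(X,\Delta)$ be an lc pair, projective over a normal quasi-projective variety $Z$, such that $X$ is $\Q$-factorial and $(X,0)$ is klt. Then some $(K_X+\Delta)$-MMP over $Z$ ends with a Mori fiber space or a log minimal model, and every log minimal model is good. In particular, if $K_X+\Delta$ is pseudo-effective, then it is $\R$-linearly equivalent to an effective $\R$-divisor.
\end{thm}

\section{Counting models in log MMP}\label{sec-count}

\subsection{Proofs of main results}

We work in Setup \ref{setup}. For $\epsilon\in(0,1]$, let $\MM(\epsilon)$ be the set of models of $X$ which are $(K_X+\Delta+\epsilon H)$-non-positive for some $\Delta\in\mathcal{E}$.

If $H'$ is ample and $H-\delta H'$ is nef, then Lemma \ref{lem-g} (1) shows that a $(K_X+\Delta+\epsilon H)$-non-positive model is $(K_X+\Delta+\delta\epsilon H')$-non-positive. Likewise, changing $H$ only multiplies $d$ in Theorem \ref{intro-scaling} by a constant. We may therefore assume that $H$ is a hyperplane section for a locally closed embedding $X\subset\mathbb{P}^{s}$.

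\begin{lem}\label{lem-c}
There is $c\ge1$ such that the following hold for all $\Delta\in\mathcal{E}$, all models $Y$, and all prime divisors $P$ over $X$.
\begin{enumerate}[(1)]
\item $\Delta+cH$ is nef.
\item If a divisor $G$ on $X$ is cut out by a hypersurface of degree $m$, then $\ord_P(G)\le cm\,a_X(P)$.
\item $g_{Y,P}(K_X+\Delta)\le c\,a_X(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) holds for large $c$ since $\mathcal{E}$ is compact.

Let $\overline{Z}$ be a projective compactification of $Z$, and let $\overline{X}$ be the closure of $X$ in $\mathbb{P}^{s}\times\overline{Z}$. Take a projective resolution $\overline{W}\to\overline{X}$ which restricts to a log resolution $p\colon W\to X$ of $(X,\Sigma)$. Let $\Gamma$ be the sum of $p^{-1}_*\Sigma$ and the reduced $p$-exceptional divisor. We may assume that the closure of $\Gamma$ has simple normal crossings.

Since $X$ is klt, $p^{*}K_X\le K_W+(1-\alpha)\Gamma$ for some $\alpha\in(0,1)$. Since $(W,\Gamma)$ is lc, this gives $a_X(P)\ge\alpha\,a_W(P)$. Fix a very ample divisor $L$ on $\overline{W}$. An effective $\R$-divisor $F$ on $\overline{W}$ has multiplicity at most $(F\cdot L^{n-1})$ at every point. On a smooth variety, an effective $\R$-divisor of multiplicity at most one is lc. Hence
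\begin{equation}\label{eq-mult}
\ord_P(F)\le\alpha^{-1}(F\cdot L^{n-1})\,a_X(P).
\end{equation}
Applying this to pullbacks of hypersurfaces, we obtain (2).

Let $B$ be the closure of $\Delta_W$ in $\overline{W}$, and let $L'$ be the pullback of an ample Cartier divisor on $\overline{Z}$. For $\delta\in(0,1]$, the divisor $K_{\overline{W}}+B+\delta L$ is big over $\overline{Z}$, and it has a log minimal model over $\overline{Z}$ by \cite{bchm}. By the bound on lengths of extremal rays, adding $2nL'$ makes it globally nef on that model. Thus $K_{\overline{W}}+B+2nL'+2\delta L$ is globally big. Take an effective $\R$-divisor $F$ which is globally $\R$-linearly equivalent to it. The number $(F\cdot L^{n-1})$ is bounded independently of $\Delta$ and $\delta$. By Remark \ref{rem-res},
$$g_{Y,P}(K_X+\Delta)+2\delta\,g_{Y,P}(L|_W)\le g_{Y,P}(F|_W)\le\ord_P(F).$$
We get (3) from (\ref{eq-mult}) by letting $\delta\to0$.
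\end{proof}

\begin{lem}\label{lem-height}
Let $Y\in\MM(\epsilon)$. Then $Y$ is klt, and the following hold for all prime divisors $P$ over $X$ and all closed points $y\in Y$.
\begin{enumerate}[(1)]
\item $0\le-g_{Y,P}(H)\le c\epsilon^{-1}a_X(P)$.
\item $a_X(P)\le2c\epsilon^{-1}a_Y(P)$.
\item $r(y,Y)\le(3nc^{2}\epsilon^{-1})^{n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g=g_{Y,P}$ and $\beta=-g(H)\ge0$. By the definition of $\MM(\epsilon)$, there is $\Delta\in\mathcal{E}$ with $g(K_X+\Delta)\ge\epsilon\beta$. So (1) follows from Lemma \ref{lem-c} (3).

Since $(X,\Delta)$ is lc, (\ref{eq-discr}) shows that
$$a_Y(P)\ge a_{Y,\Delta_Y}(P)\ge\epsilon\beta.$$
We have $g(\Delta)\le c\beta$ because $\Delta+cH$ is nef. Therefore
$$a_X(P)=a_Y(P)-g(K_X+\Delta)+g(\Delta)\le a_Y(P)+c\beta\le2c\epsilon^{-1}a_Y(P).$$
This is (2), and it implies that $Y$ is klt.

For (3), let $P$ have center $y$, and put $T=3c^{2}\epsilon^{-1}a_Y(P)$. For $G$ as in Lemma \ref{lem-c} (2), the inequalities above give
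$$\ord_P(G_Y)=\ord_P(G)+m\beta\le m\bigl(c\,a_X(P)+\beta\bigr)\le mT.$$
The restrictions to $X$ of forms of degree $m$ span a vector space of dimension at least $\binom{m+n}{n}$. When $mH_Y$ is Cartier, a trivialization at $y$ embeds this space in $\OO_{Y,y}$, and its nonzero elements have order at most $mT$ along $P$. Hence $\vol(P)\ge T^{-n}$, that is,
$$a_Y(P)^{n}\vol(P)\ge\Bigl(\frac{\epsilon}{3c^{2}}\Bigr)^{n}.$$
Now (3) follows from Theorem \ref{thm-xz}.
\end{proof}

For a model $Y$, let $\mathcal{U}_Y\subset N^{1}(X/Z)$ be the set of classes $D$ such that $D_Y$ is ample and $g_{Y,P}(D)>0$ for every prime divisor $P$ on $X$ contracted by $X\dashrightarrow Y$. This set is open. It is nonempty, since it contains the sum of the birational transform of an ample divisor on $Y$ and a large multiple of the contracted divisors. By Lemma \ref{lem-g} (2), $Y$ is a nef model of every $D\in\mathcal{U}_Y$.

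\begin{lem}\label{lem-sep}
Let $Y$ and $Y'$ be distinct klt models of $X$. Then there is a prime divisor $P$ over $X$ with $\min\{a_Y(P),a_{Y'}(P)\}\le m_n$ such that the linear form $g_{Y,P}-g_{Y',P}$ is nonzero, non-negative on $\mathcal{U}_Y$, and non-positive on $\mathcal{U}_{Y'}$.
\end{lem}

\begin{proof}
The two sign conditions hold for every $P$ by Lemma \ref{lem-g} (3). By symmetry, we may assume that $Y\dashrightarrow Y'$ is not defined at some closed point $y\in Y$. By Theorem \ref{thm-mld}, there is $P$ with center $y$ and $a_Y(P)\le m_n$.

Let $q\colon U\to Y$ and $q'\colon U\to Y'$ be a common resolution on which $P$ appears. Pick $D\in\mathcal{U}_{Y'}$, and put $F=q^{*}D_Y-q'^{*}D_{Y'}$. Then $-F$ is $q$-nef, and $F\ge0$ by Lemma \ref{lem-g} (3). By Zariski's main theorem, $q^{-1}(y)$ contains a curve which is not contracted by $q'$. Since $D_{Y'}$ is ample, $F$ has negative degree on this curve. So $\Supp F$ meets $q^{-1}(y)$, and by the negativity lemma it contains the whole fiber. In particular
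$$g_{Y',P}(D)-g_{Y,P}(D)=\ord_P(F)>0.\qedhere$$
\end{proof}

By Remark \ref{rem-mmp}, the following statement implies Theorem \ref{intro-count}.

\begin{thm}\label{thm-count}
There is a constant $C$ such that $\#\MM(\epsilon)\le C\epsilon^{-N}$ for all $\epsilon\in(0,1]$.
\end{thm}

\begin{proof}
Let $Y,Y'\in\MM(\epsilon)$ be distinct, and take $P$ as in Lemma \ref{lem-sep}. By Lemma \ref{lem-height} (2), applied to one of the two models, we have $a_X(P)\le2cm_n\epsilon^{-1}$. By Lemma \ref{lem-height} (1), applied to both models, $-g_{Y,P}(H)$ and $-g_{Y',P}(H)$ are at most $2c^{2}m_n\epsilon^{-2}$.

Choose closed points $y$ and $y'$ in the centers of $P$ on $Y$ and $Y'$, and put
\begin{equation}\label{eq-gamma}
\gamma=r(y,Y)\,r(y',Y')\,(g_{Y,P}-g_{Y',P}).
\end{equation}
If $D$ is a Cartier divisor on $X$, then $r(y,Y)D_Y$ is Cartier at $y$, and similarly for $Y'$. Hence $\gamma$ takes integer values on Cartier divisors.

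Fix a norm on $N^{1}(X/Z)$, and choose $c'$ such that $c'\|D\|H\pm D$ are nef for all $D$. By Lemma \ref{lem-g} (1), we have $|g_{Y,P}(D)|\le-c'\|D\|\,g_{Y,P}(H)$, and similarly for $Y'$. With Lemma \ref{lem-height} (3), we obtain
\begin{equation}\label{eq-norm}
|\gamma(D)|\le4c'c^{2}m_n(3nc^{2})^{2n}\,\epsilon^{-(2n+2)}\,\|D\|.
\end{equation}
Thus, as the pair $(Y,Y')$ varies, the forms $\gamma$ are lattice points in a ball whose radius is a constant multiple of $\epsilon^{-(2n+2)}$. Their number $k$ is at most $C_1\epsilon^{-(2n+2)\rho}$, where $C_1$ does not depend on $\epsilon$.

The complement of the $k$ hyperplanes $\{\gamma=0\}$ in $N^{1}(X/Z)$ has at most $(k+1)^{\rho}$ connected components. For each $Y\in\MM(\epsilon)$, choose a component which meets the nonempty open set $\mathcal{U}_Y$. If $Y\ne Y'$, then the form (\ref{eq-gamma}) is positive on the component chosen for $Y$ and negative on the one chosen for $Y'$. Hence
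$$\#\MM(\epsilon)\le(k+1)^{\rho}\le(C_1+1)^{\rho}\epsilon^{-N}.\qedhere$$
\end{proof}

We turn to log MMP with scaling. When $\Delta$ varies, the scaling numbers can be arbitrarily small, so Theorem \ref{thm-count} does not apply directly. The next two results remove this difficulty.

\begin{lem}\label{lem-cone}
For every $\Delta_0\in\mathcal{E}$, there is $u\in(0,1)$ with the following property. Let $\Delta_1\in\mathcal{L}$, and let $M$ be an $\R$-divisor, either zero or ample, such that $H-M$ is nef. For $0<v\le u$, put
$$D_v=(1-v)(K_X+\Delta_0)+v(K_X+\Delta_1+M).$$
If $D_v$ is pseudo-effective, then so is $D_u$, and every nef model of $D_v$ is a nef model of $D_u$.
\end{lem}

\begin{proof}
We divide the proof into three steps.

\begin{stepa}\label{step-data}
We choose $u$.

By Theorem \ref{thm-gmm}, some $(K_X+\Delta_0)$-MMP ends with a good minimal model $Y_0$. Take a log resolution $p\colon W\to X$ of $(X,\Sigma)$ such that $q\colon W\to Y_0$ is a morphism. We can write
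$$K_W+\Delta_{0,W}=S+E,\qquad S\sim_{\R}\sum_j s_jS_j,$$
where $S$ is a pullback from $Y_0$, $E\ge0$ is $q$-exceptional, $s_j>0$, and each $S_j$ is a Cartier divisor which is base point free over $Z$.

Choose a Cartier divisor $L$ on $W$ such that $L-(K_W+\Delta_W+p^{*}H)$ is ample for all $\Delta\in\mathcal{L}$. Since $q$ is birational, there is $F\ge0$ such that $L+F$ is linearly equivalent to a pullback from $Y_0$. Choose $k_1\ge1$ such that $\ord_P(F)\le(k_1-1)\ord_P(E)$ for all components $P$ of $E$. Choose $k_2>0$ such that $k_2s_j>2n(1+k_1)$ for all $j$. We put
$$k_0=k_1+k_2,\qquad u=\frac{1}{1+k_0}.$$
\end{stepa}

\begin{stepa}
Given $\Delta_1$ and $M$, put
$$Q=K_W+\Delta_{1,W}+p^{*}M,\qquad D(k)=Q+k(S+E).$$
In this step, we assume that $D(k)$ is pseudo-effective for some $k\ge k_0$. We show that $D(k_0)$ is pseudo-effective and that all $D(k')$ with $k'\ge k_0$ have a common nef model.

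We first claim that, for $a\ge0$ and $b\ge k_1$,
\begin{equation}\label{eq-fixed}
0\le G\sim_{\R}Q+aS+bE\quad\text{implies}\quad G\ge(b-k_1+1)E.
\end{equation}
Since $L-Q$ is ample, there is $0\le G'\sim_{\R}L-Q$ having no common component with $E$. The divisor $G+G'+F-bE$ is numerically trivial over $Y_0$ and has effective pushforward. So it is effective by the negativity lemma, and (\ref{eq-fixed}) follows from the choice of $k_1$.

Put $\Theta=Q+k_0S+k_1E$. Since $p^{*}M$ is semi-ample, $D(k)/(1+k)$ is $\R$-linearly equivalent to the log canonical divisor of an lc pair on $W$. By Theorem \ref{thm-gmm}, $D(k)$ is $\R$-linearly equivalent to an effective $\R$-divisor. By (\ref{eq-fixed}), the same holds for
$$D(k)-(k-k_1)E=\Theta+(k-k_0)S.$$

Similarly, there is an lc pair $(W,B+S')$ with $B\ge0$ and $S'\ge0$ such that
$$K_W+B\sim_{\R}\frac{D(k_1)}{1+k_1},\qquad S'\sim_{\R}\frac{k_2}{1+k_1}S.$$
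Then $\Theta\sim_{\R}(1+k_1)(K_W+B+S')$. We run a terminating log MMP for this pair by Theorem \ref{thm-gmm}. A $\Theta$-negative extremal ray is $(K_W+B)$-negative, so it contains a curve on which $K_W+B$ has degree at least $-2n$. By the choice of $k_2$, every $S_j$ is trivial on the ray. Hence the $S_j$ descend to nef Cartier divisors under the contraction, and the argument repeats on the next model. Thus $S$ is trivial on all rays of this log MMP.

Since $\Theta+(k-k_0)S$ is pseudo-effective, the log MMP cannot end with a Mori fiber space. It ends with a good minimal model $Y_1$, which is a nef model of both $\Theta$ and $S$. In particular, $D(k_0)=\Theta+k_2E$ is pseudo-effective.

Since $\Theta_{Y_1}$ is semi-ample, there is $0\le G\sim_{\R}\Theta$ such that $G_{Y_1}$ and $E_{Y_1}$ have no common component. We have $G\ge E$ by (\ref{eq-fixed}), so $E_{Y_1}=0$. Thus $Y_1$ is also a nef model of $E$. For every $k'\ge k_0$, it is therefore a nef model of
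$$D(k')=\Theta+(k'-k_0)S+(k'-k_1)E.$$
\end{stepa}

\begin{stepa}
We finish the proof. We may assume $v<u$. Put $k=v^{-1}-1>k_0$. The divisors $D(k)-v^{-1}p^{*}D_v$ and $D(k_0)-u^{-1}p^{*}D_u$ are effective and $p$-exceptional. So the previous step applies, and $D_u$ is pseudo-effective.

Let $Y$ be a nef model of $D_v$. By Remark \ref{rem-res}, it is a nef model of $D(k)$. For a prime divisor $P$ over $W$, consider the affine function
$$k'\longmapsto g_{Y_1,P}(D(k'))-g_{Y,P}(D(k')).$$
By Lemma \ref{lem-g} (3), it is non-negative on $[k_0,\infty)$ and non-positive at the interior point $k$. Hence it is identically zero. It follows that $Y$ is $D(k_0)$-non-positive, and that $D(k_0)_Y$ and $D(k_0)_{Y_1}$ have the same pullback to a common resolution. So $Y$ is a nef model of $D(k_0)$, and hence of $D_u$ by Remark \ref{rem-res}.\qedhere
\end{stepa}
\end{proof}

\begin{prop}\label{prop-eta}
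For every convex polytope $\mathcal{P}\subset\mathcal{L}$, there is $\eta\in(0,1]$ with the following property. Let $\Delta\in\mathcal{P}\cap\mathcal{E}$, let $M$ be an ample $\R$-divisor such that $H-M$ is nef, and let $t>0$. Then every nef model of $K_X+\Delta+tM$ is a nef model of $K_X+\Delta'+t'M$ for some $\Delta'\in\mathcal{P}\cap\mathcal{E}$ and $t'\ge\eta$.
\end{prop}

\begin{proof}
We use induction on $\dim\mathcal{P}$. For $\Delta_0\in\mathcal{P}\cap\mathcal{E}$, take $u$ as in Lemma \ref{lem-cone} and put
$$\mathcal{P}_0=(1-u)\Delta_0+u\mathcal{P}.$$
This polytope is a neighborhood of $\Delta_0$ in $\mathcal{P}$. Finitely many such neighborhoods cover $\mathcal{P}\cap\mathcal{E}$. So it is enough to find $\eta$ for $\Delta\in\mathcal{P}_0\cap\mathcal{E}$, and we may assume $t\le u$.

Let $\tau\ge1$ be the largest number such that $\tau t\le u$ and
$$\Delta':=\Delta_0+\tau(\Delta-\Delta_0)\in\mathcal{P}_0.$$
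Write $\Delta'=(1-u)\Delta_0+u\Delta_1$ with $\Delta_1\in\mathcal{P}$. We apply Lemma \ref{lem-cone} twice with $v=u/\tau$. With the zero divisor in place of $M$, it shows that $\Delta'\in\mathcal{E}$. With $(\tau t/u)M$ in place of $M$, it shows that every nef model of $K_X+\Delta+tM$ is a nef model of $K_X+\Delta'+\tau tM$.

If $\tau t=u$, we are done, and this is always the case when $\dim\mathcal{P}=0$. Otherwise $\Delta'$ lies on one of the finitely many proper faces of $\mathcal{P}_0$, and we apply the induction hypothesis to that face.
\end{proof}

By Remark \ref{rem-mmp} and Theorem \ref{thm-gmm}, the following statement implies Theorem \ref{intro-scaling}.

\begin{thm}\label{thm-scaling}
There is a constant $C$ with the following property for every $d\ge1$. At most $Cd^{N}$ models of $X$ are nef models of a divisor $K_X+\Delta+tA$ such that $\Delta\in\mathcal{E}$, $t>0$, and both $A-H$ and $dH-A$ are nef.
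\end{thm}

\begin{proof}
Take $\eta$ as in Proposition \ref{prop-eta} for $\mathcal{P}=\mathcal{L}$. It does not depend on $d$. Let $Y$ be a model as in the statement, and put $M=A/d$. Then $Y$ is a nef model of $K_X+\Delta'+t'M$ with $\Delta'\in\mathcal{E}$ and $t'\ge\eta$. Since $t'M-(\eta/d)H$ is nef, Lemma \ref{lem-g} (1) gives $Y\in\MM(\eta/d)$. We conclude by Theorem \ref{thm-count}.
\end{proof}

\subsection{Corollaries}

The first corollary recovers the termination theorem for klt pairs of general type in \cite{has-full} and \cite{huhuang}. The second one could also be deduced from those papers.

\begin{cor}\label{cor-big}
Let $(X,\Delta)$ be a $\Q$-factorial klt pair, projective over $Z$, such that $K_X+\Delta$ is big. Then $X$ has only finitely many $(K_X+\Delta)$-non-positive models.
\end{cor}

\begin{proof}
Write $K_X+\Delta\sim_{\R}H+G$ with $H$ ample and $G\ge0$. For small $\epsilon>0$, the pair $(X,\Delta+\epsilon G)$ is klt with pseudo-effective log canonical divisor, and
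$$(1+\epsilon)(K_X+\Delta)\sim_{\R}K_X+(\Delta+\epsilon G)+\epsilon H.$$
So Theorem \ref{intro-count} applies.
\end{proof}

A dlt pair $(X,\Delta)$ is \emph{log big} over $Z$ if $K_X+\Delta$ and its restrictions to all lc centers are big over $Z$.

\begin{cor}\label{cor-logbig}
A log MMP over $Z$ of a $\Q$-factorial dlt pair, with or without scaling, contains only finitely many pairs which are log big over $Z$.
\end{cor}

\begin{proof}
Suppose that infinitely many of the pairs $(X_i,\Delta_i)$ are log big. Dropping finitely many steps, we may assume that each step is an isomorphism at the generic points of all lc centers. Let $S_0$ be an lc center or $X_0$ itself, and let $S_i\subset X_i$ be its birational transform. We show by induction on $\dim S_0$ that the $i$-th step is an isomorphism near $S_i$ for $i\gg0$. For $S_0=X_0$ this is a contradiction.

Define $\Delta_{S_i}$ by adjunction. By the induction hypothesis and \cite[Proof of Theorem 4.2.1]{fujino}, we may assume that the maps $S_i\dashrightarrow S_{i+1}$ are small, send $\Delta_{S_i}$ to $\Delta_{S_{i+1}}$, and identify neighborhoods of the reduced parts of these boundaries. The log discrepancies of $(S_i,\Delta_{S_i})$ do not decrease, and some of them increases whenever the step is not an isomorphism near $S_i$. We may also assume that $K_{S_0}+\Delta_{S_0}$ is big.

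The divisor $\lfloor\Delta_{S_i}\rfloor$ is $\Q$-Cartier because $X_i$ is $\Q$-factorial. Fix a small $\delta>0$, and put $\Psi_i=\Delta_{S_i}-\delta\lfloor\Delta_{S_i}\rfloor$. Then the pairs $(S_i,\Psi_i)$ are klt, $K_{S_0}+\Psi_0$ is big, and the log discrepancies of $(S_i,\Psi_i)$ change by the same amounts as those of $(S_i,\Delta_{S_i})$. We take small $\Q$-factorializations of the $S_i$ and apply Corollary \ref{cor-big} to that of $S_0$. It follows that the log discrepancies change only finitely many times, as required.
\end{proof}

\subsection{A lower bound}

Plt threefolds with infinitely many flipping rays go back to Gongyo and Fujino (see \cite[Section 1]{huhuang}). We count the rays in an example of this kind.

\begin{exam}\label{exam}
Let $S$ be the blow-up of $\mathbb{P}^{2}$ at the base points of a general pencil of cubics, and put $f=-K_S$. Fix a $(-1)$-curve $\Gamma_0$. The $(-1)$-curves on $S$ have the classes $\Gamma_0+w-\frac12(w^{2})f$, where $w$ runs over the negative definite lattice $\langle\Gamma_0,f\rangle^{\perp}$ of rank eight. So, for any ample divisor, the number of $(-1)$-curves of degree at most $T$ is at least a positive multiple of $T^{4}$ for $T\gg0$.

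Choose a very ample divisor $L$ on $S$ such that $K_S+L$ is ample. Let $p\colon X=\mathbb{P}_S(\OO_S\oplus\OO_S(L))\to S$ be the projection, with disjoint sections $E$ and $E'\sim E+p^{*}L$. Put $\Delta=E+\frac12G$ for a general $G\in|4E'|$. Then $(X,\Delta)$ is log smooth and plt, and
$$K_X+\Delta\sim_{\Q}E+p^{*}(K_S+L),\qquad(K_X+\Delta)|_E\sim_{\Q}K_S.$$
Thus $K_X+\Delta$ is pseudo-effective, and all curves on which it is negative lie in $E\simeq S$. Since $N_1(E)\to N_1(X)$ is injective, every $(K_X+\Delta)$-negative extremal ray is spanned by a $(-1)$-curve of $E$.

Fix an ample divisor $H$ on $X$. For a $(-1)$-curve $\Gamma\subset E$, put
$$h=(H\cdot\Gamma),\qquad A=H+h\,p^{*}(2f+\Gamma).$$
Then $A-H$ is nef, and $c_1h^{2}H-A$ is nef for a constant $c_1$ independent of $\Gamma$. We have $(A\cdot\Gamma)=2h$, whereas $(A\cdot\Gamma')>2h$ for every other $(-1)$-curve $\Gamma'$. Since $K_X+\Delta$ has degree $-1$ on all of these curves, the first step of the log MMP with scaling of $A$ is the flip of $\Gamma$. This flip is $(K_X+\Delta+\epsilon H)$-non-positive when $\epsilon h\le1$. Different curves give different models.

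Hence there is $c_2>0$ such that the numbers of models in Theorems \ref{intro-scaling} and \ref{intro-count} are at least $c_2d^{2}$ and $c_2\epsilon^{-4}$, respectively.
\end{exam}

\section{On bounded families of log smooth pairs}\label{sec-family}

In this section we prove Theorem \ref{intro-family}. We assume that $Z$ is a point, $X$ is smooth of dimension $n\ge2$, and $H$ is very ample with $(H^{n})\le e$.

Infinitely many N\'eron--Severi lattices can occur in one family. So the count of lattice points in Theorem \ref{thm-count} is not uniform as it stands, and we use $H^{2}(X,\Z)$ instead. Put $\langle\xi,\xi'\rangle=(\xi\cdot\xi'\cdot H^{n-2})$ on $H^{2}(X,\R)$. By the Hodge index theorem,
$$\|D\|^{2}=2\langle D,H\rangle^{2}-\langle H,H\rangle\langle D,D\rangle$$
defines a Euclidean norm on $N^{1}(X)$, and $|\langle D,H\rangle|\le\|D\|$. The proof of the next lemma follows the boundedness argument of Kleiman \cite{kleiman}.

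\begin{lem}\label{lem-norm}
There is $c'$, depending only on $n$ and $e$, such that $c'\|D\|H\pm D$ are nef for all $D\in N^{1}(X)$.
\end{lem}

\begin{proof}
Let $G$ be a prime divisor on $X$ and $x\in X$. For a general linear projection $\phi\colon X\to\mathbb{P}^{n}$, the effective divisor $\phi^{*}\phi_*G-G$ does not pass through $x$. Hence $(G\cdot H^{n-1})H-G$ is nef, and the same follows for every effective $\Q$-divisor $G$. It is therefore enough to find $k=k(n,e)$ such that $D+kH$ is $\Q$-linearly equivalent to an effective divisor for every $\Q$-divisor $D$ with $\|D\|\le1$.

If $n=2$, then $D+3H$ has positive self-intersection and positive degree, so it is big. Let $n\ge3$, and let $V\in|H|$ be smooth. We have $\|D|_V\|=\|D\|$. By induction on $n$, after dividing $D$ by a constant depending only on $n$ and $e$, we may assume that $(H\pm D)|_V$ are ample. Take a sufficiently large and divisible $m$, and put $L_j=mD+jH$.

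By the Kodaira vanishing theorem, $H^{1}(V,L_j)=0$ for $j\le-m$ and for $j\ge2m$. Let $V'\subset V$ be cut out by a general member of $|3mH|$. For $-m<j<2m$, the restriction sequence for $V'$ gives
$$h^{1}(V,L_j)\le h^{0}(V',L_{j+3m})\le h^{0}(V',6mH)\le c_1m^{n-1},$$
where $c_1=c_1(n,e)$. We have $h^{1}(X,L_j)=0$ for $j\ll0$, and
$$h^{1}(X,L_j)\le h^{1}(X,L_{j-1})+h^{1}(V,L_j).$$
Hence $h^{1}(X,L_{2m})\le3c_1m^{n}$. For $j>2m$, we have $h^{1}(V,L_j)=0$ and $h^{0}(V,L_j)\ge h^{0}(V,mH)\ge m^{n-1}/(n-1)!$. Summing over the restriction sequences for $2m<j\le km$, we obtain
$$h^{0}(X,L_{km})\ge\sum_{2m<j\le km}h^{0}(V,L_j)-h^{1}(X,L_{2m})\ge\Bigl(\frac{k-2}{(n-1)!}-3c_1\Bigr)m^{n}.$$
This is positive for some $k$ depending only on $n$ and $e$.
\end{proof}

Let $\mathcal{T}$ be the orthogonal complement of $N^{1}(X)_{\Q}$ in $H^{2}(X,\Q)$. The next lemma is in the spirit of \cite[12.1]{km-flips}.

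\begin{lem}\label{lem-int}
Let $Y$ be a klt model of $X$, let $P$ be a prime divisor over $X$, and let $y$ be a closed point in the center of $P$ on $Y$. Let $D$ be a $\Q$-divisor on $X$ such that $[D]+\theta$ is the image of a class $\xi\in H^{2}(X,\Z)$ for some $\theta\in\mathcal{T}$. Then $r(y,Y)\,g_{Y,P}(D)\in\Z$.
\end{lem}

\begin{proof}
Let $p\colon U\to X$ and $q\colon U\to Y$ be a common resolution on which $P$ appears. Put $F=q^{-1}(y)$, and let $\widetilde{F}$ be the disjoint union of resolutions of its components. Since $Y$ is klt, $R^{i}q_*\OO_U=0$ for $i>0$.

The map $H^{2}(U,\OO_U)\to H^{2}(\widetilde{F},\OO_{\widetilde{F}})$ factors through $(R^{2}q_*\OO_U)_y=0$. So the image of $\mathcal{T}$ in $H^{2}(\widetilde{F},\Q)$ is of type $(1,1)$. But $\mathcal{T}$ is a polarizable Hodge structure without nonzero rational $(1,1)$-classes, so this image is zero. By \cite[Proposition 8.2.7]{deligne}, the maps from $H^{2}(U,\Q)$ to $H^{2}(F,\Q)$ and to $H^{2}(\widetilde{F},\Q)$ have the same kernel. Hence $p^{*}\theta|_F=0$.

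We now work over the analytic germ $(Y,y)$. The exponential sequence gives $(R^{1}q_*\OO_U^{*})_y\simeq H^{2}(F,\Z)$. Since $q$ is birational, a line bundle near $F$ has a nonzero section over a Stein neighborhood of $y$. So there is an integral analytic divisor $G$ near $F$ whose class is $p^{*}\xi|_F$. Put $E=p^{*}D-q^{*}D_Y$, which is $q$-exceptional. The class of $G-E$ in $H^{2}(F,\Q)$ is zero, so a multiple of $G-E$ is principal near $F$. Thus $q_*G$ is $\Q$-Cartier and $q^{*}q_*G=G-E$. As $r(y,Y)q_*G$ is Cartier, $r(y,Y)E$ is integral near $F$. Finally, $P$ meets $F$, and its coefficient in $E$ is $g_{Y,P}(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-family}]
The case $n=1$ is trivial. The triples $(X,\Sigma,H)$ in the theorem are fibers of finitely many log smooth projective families. After stratification and base change, we may assume that the components of $\Sigma$ are defined over the base of each family. In particular, the second Betti number is bounded, and so are $\rho$ and $N$. The absolute value $b$ of the discriminant of $\langle\ ,\ \rangle$ on $H^{2}(X,\Z)$ modulo torsion is also bounded, and $b\neq0$ by the hard Lefschetz theorem.

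\begin{stepb}
We bound the constant in Theorem \ref{thm-count}.

In Lemma \ref{lem-c} we may take $\overline{W}=X$ and $L=H$, so $c$ is bounded. We use the norm defined above and the constant $c'$ of Lemma \ref{lem-norm}. By (\ref{eq-norm}), each form $\gamma$ in (\ref{eq-gamma}) satisfies $|\gamma(D)|\le R\|D\|$, where $R$ is $\epsilon^{-(2n+2)}$ times a bounded constant.

Extend $\gamma$ by zero on $\mathcal{T}$. By Lemma \ref{lem-int}, the extension takes integer values on $H^{2}(X,\Z)$. Hence $\gamma=\langle\zeta,\,\cdot\,\rangle$ for some $\zeta\in N^{1}(X)_{\Q}$ such that $b\zeta$ is an integral class. The class $\zeta^{*}=2\langle\zeta,H\rangle H-\langle H,H\rangle\zeta$ satisfies $\gamma(\zeta^{*})=\|\zeta\|^{2}$ and $\|\zeta^{*}\|\le e\|\zeta\|$. So $\|\zeta\|\le eR$. Distinct integral classes in $N^{1}(X)$ have distance at least one. By comparing volumes of balls, the number of forms $\gamma$ is at most $(2beR+1)^{\rho}$. Thus the constant $C_1$ in the proof of Theorem \ref{thm-count} is bounded.
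\end{stepb}

\begin{stepb}
We bound the constant $\eta$ in Proposition \ref{prop-eta} from below. By the proof of Theorem \ref{thm-scaling}, this completes the proof.

Consider one family with irreducible base $T$. The polytope $\mathcal{L}$ is the same unit cube for all fibers. By Noetherian induction, it is enough to find one $\eta$ for all closed fibers over a dense open subset of $T$. The geometric generic fiber is defined over a field isomorphic to $\mathbb{C}$, so Theorem \ref{thm-gmm} applies to it. Fix $\Delta_0\in\mathcal{L}$.

Suppose that $K_X+\Delta_0$ is pseudo-effective on the geometric generic fiber. On that fiber, choose $p$, $q$, $S$, $S_j$, $E$, $L$, and $F$ as in Step \ref{step-data} of the proof of Lemma \ref{lem-cone}. That proof uses only the properties of these data listed there, together with the normality of $Y_0$. The ampleness condition needs to be checked only at the vertices of $\mathcal{L}$. So the data and their properties spread out after a generically finite base change. Hence one number $u$ works for all closed fibers over a dense open subset of $T$.

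Suppose that $K_X+\Delta_0$ is not pseudo-effective on the geometric generic fiber. By \cite{bdpp}, it is negative on a covering family of curves, and this family spreads out. Hence some neighborhood of $\Delta_0$ is disjoint from $\mathcal{E}$ for all closed fibers over a dense open subset of $T$.

We now carry out the induction in Proposition \ref{prop-eta} for all fibers at once. At each stage, we cover the whole polytope $\mathcal{P}$ by finitely many neighborhoods, each of which is either a polytope $\mathcal{P}_0$ as in that proof or a neighborhood as in the previous paragraph. Only finitely many points $\Delta_0$ are used in total. So we shrink $T$ only finitely many times, and we obtain a single $\eta$.\qedhere
\end{stepb}
\end{proof}

\end{document}
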